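\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\sL}{\mathscr L}
\newcommand{\dBM}{d_{\rm BM}}
\newcommand{\dS}{d_{\rm SBM}}
\newcommand{\dT}{d_{\rm T}}
\newcommand{\dE}{d_{\rm T}^{\rm ex}}
\newcommand{\kd}{\kappa_{\rm dyn}}
\newcommand{\wG}{w_{\rm Gr}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Int}{Int}

\title{Sharp stability of the tube construction}
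\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tube construction turns a Hamiltonian $H$ on a Liouville domain $(W,\lambda)$ into a Liouville domain $W_H\subset W\times\bC$. Feng and Zhang proved that it is $1$-Lipschitz from a Thompson-type distance to the symplectic Banach--Mazur distance, provided that $\lambda(X_H)\ge0$. We prove a stability inequality for all admissible Hamiltonians, with an explicit constant that equals $1$ exactly under their condition. This constant is optimal on every Liouville domain and at every scale, even for the coarse distance. In particular, multiplying $H$ by a number arbitrarily close to $1$ can multiply the Gromov width of $W_H$ by an arbitrarily large factor. We also compute the local Lipschitz constant for the fine distance at every $H$, in terms of the invariant measures of its flow.
\end{abstract}

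\maketitle
\tableofcontents

\section{Introduction}

Ostrover and Polterovich proposed to compare Liouville domains by the amount of rescaling needed to embed each in the other. The resulting Banach--Mazur distances have been studied through symplectic homology \cite{GU19,SZ21,Ush22}, ECH capacities \cite{CGH23} and the shape invariant \cite{HZ26}. This paper asks how fast they can change when a domain is built from a Hamiltonian and the Hamiltonian varies.

Let $(W,\lambda)$ be a Liouville domain of dimension $2n\ge2$, with completion $\widehat W$, Liouville vector field $Y$ and Liouville flow $\sL^s$. Put $aW=\sL^{\ln a}(W)\subset\widehat W$. A \emph{Liouville embedding}, written $\hookrightarrow$, is an embedding that preserves the primitives up to an exact form. It is \emph{strict} if it preserves the primitives themselves. The \emph{coarse distance} $\dBM(V,V')$ is the infimum of $\ln C$ over all $C\ge1$ for which there are embeddings
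\[
i\colon\tfrac1CV\hookrightarrow V',\qquad i'\colon\tfrac1CV'\hookrightarrow V.
\]
For the \emph{fine distance} $\dS(V,V')$, the image of $i$ must also contain $C^{-2}V'$, and the image of $i'$ must contain $C^{-2}V$. If $\wG$ denotes the Gromov width, then
\begin{equation}\label{eq-chain}
|\ln\wG(V)-\ln\wG(V')|\le\dBM(V,V')\le\dS(V,V').
\end{equation}

We use the convention $\iota_{X_{H_t}}d\lambda=dH_t$, and write $S^1=\bR/\bZ$. Let $\cH=\cH(W,\lambda)$ be the set of smooth $H\colon S^1\times W\to\bR$ that vanish on $\partial W$, are autonomous near $\partial W$, and satisfy
\[
\tau_H:=H+\lambda(X_H)=H-YH>0.
\]
Such an $H$ is positive over $\Int W$. In the coordinates $z=\sqrt{\rho/\pi}\,e^{2\pi it}$ on $\bC$, its \emph{tube} is
\begin{equation}\label{eq-tube}
W_H=\{(w,z)\in W\times\bC\mid\rho\le H(t,w)\},\qquad\hat\lambda=\lambda+\rho\,dt.
\end{equation}
This is again a Liouville domain. The construction is due to Usher \cite{Ush22} for autonomous $H$, to Abbondandolo--Benedetti--Edtmair \cite{ABE25} over the ball, and to Feng--Zhang \cite{FZ26} in this generality.

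Feng and Zhang introduced the \emph{Thompson-type distance}
\begin{equation}\label{eq-dT}
\dT(H,G)=\inf\{d\ge0\mid e^{-d}H\le G\circ\varphi\le e^dH\text{ for some }\varphi\},
\end{equation}
where $\varphi$ ranges over the strict Liouville diffeomorphisms of $W$. Their first main theorem \cite[\S1.1]{FZ26} is the inequality
\begin{equation}\label{eq-FZ}
\dS(W_H,W_G)\le\dT(H,G)\qquad\text{for }H,G\in\cH^+:=\{H\in\cH\mid\lambda(X_H)\ge0\}.
\end{equation}
We know of no other bound of this kind. The sign condition is restrictive, since it says that $H$ never increases along the Liouville flow. We determine what happens without it.

\subsection{Stability for all Hamiltonians}

\begin{dfn}
For $H\in\cH$, put
\[
\kappa(H)=\max_{S^1\times W}\frac H{\tau_H},\qquad
\kd(H)=\max_\mu\frac{\int H\,d\mu}{\int\tau_H\,d\mu},\qquad
\bar\kappa(H)=\sup_{c>0}\kd(cH).
\]
Here $\mu$ ranges over the probability measures on $S^1\times W$ that are invariant under the flow of $\partial_t+X_H$. For $K\ge1$, put $\cH_K=\{H\in\cH\mid\kappa(H)\le K\}$. Let $\dE\le\dT$ be defined by \eqref{eq-dT} with $\varphi$ ranging over all Liouville diffeomorphisms of $W$.
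\end{dfn}

Clearly $\bar\kappa\le\kappa$. At a maximum point of $H$ we have $\tau_H=H$, so $\kappa\ge1$. The cones $\cH_K$ exhaust $\cH$, and $\cH_1=\cH^+$. Comparing maxima also gives $\dT(H,e^sH)=|s|$.

\begin{thm}\label{thm-stab}
For every Liouville domain and all $H,G\in\cH$, the following hold.
\begin{itemize}
\item[(i)] $\dS(W_H,W_G)\le\min\{\kappa(H),\kappa(G)\}\,\dT(H,G)$.
\item[(ii)] $\dS(W_H,W_G)\le\max\{\bar\kappa(H),\bar\kappa(G)\}\,\dE(H,G)$. For $\dBM$, the maximum may be replaced by the minimum.
\end{itemize}
\end{thm}

Each part contains \eqref{eq-FZ}. Part (i) is an elementary refinement of the argument in \cite{FZ26}. It shows that \eqref{eq-FZ} holds as soon as one of the two Hamiltonians lies in $\cH^+$. Part (ii) asks for the sign condition only on average, and allows a much larger group of reparametrizations. Its embeddings are no longer inclusions.

\begin{ex}
If $H$ is autonomous, then $\bar\kappa(H)=\kd(H)$, because $X_H$ and $cX_H$ have the same invariant measures. Suppose in addition that $W$ is the standard disk and that $H$ has no interior local minimum. Then $H$ increases towards the inside of each nonconstant closed orbit $\gamma$, so $\int_\gamma\lambda>0$. Every ergodic measure of $X_H$ is carried by a fixed point or a closed orbit, and hence $\bar\kappa(H)=1$. Thus \eqref{eq-FZ} holds for all such Hamiltonians. They can have any number of strict local maxima, whereas an autonomous element of $\cH^+$ has at most one.
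\end{ex}

\subsection{Optimality at every scale}

One might hope that the factor $\kappa$ is an artifact, and that \eqref{eq-FZ} holds on all of $\cH$, at least for the coarse distance. Our central result is that the factor cannot be improved for any $W$.

\begin{thm}\label{thm-sharp}
Let $(W,\lambda)$ be any Liouville domain, and let $K\ge1$ and $d,\varepsilon>0$. There is $H\in\cH_K$ such that
\[
\wG(W_{e^dH})\ge e^{Kd-\varepsilon}\,\wG(W_H).
\]
Consequently, both for $d_*=\dBM$ and for $d_*=\dS$,
\[
\sup\{d_*(W_H,W_G)\mid H,G\in\cH_K,\ \dT(H,G)\le d\}=Kd.
\]
\end{thm}

Letting $K$ grow gives the following.

\begin{cor}\label{cor-fail}
For every Liouville domain and all $\delta,R>0$, there is $H\in\cH$ with
\[
\wG(W_{(1+\delta)H})>R\,\wG(W_H).
\]
Hence there is no function $f\colon[0,\infty)\to[0,\infty)$ such that $\dBM(W_H,W_G)\le f(\dT(H,G))$ on all of $\cH$. In particular, \eqref{eq-FZ} does not extend to $\cH$.
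\end{cor}

The volumes of these two tubes differ only by the factor $1+\delta$.

In the construction, walls cut a region of $W$ into many cells. Along each wall, $H$ is small except on thin ridges, which cross the wall and travel along it as $t$ varies. For $H$, a shear removes the ridges from the walls, and this bounds the Gromov width from above. For a large multiple $SH$, the same ridges open passages between the cells that are wider by a factor of order $S^K$, and a single ball can be spread over all the cells.

\subsection{The local Lipschitz constant}

Theorem \ref{thm-sharp} concerns the worst Hamiltonian in $\cH_K$. For the fine distance, we also find the best constant near each individual Hamiltonian. For $\cN\subset\cH$, let $\Lip(\cN)\in[0,\infty]$ be the infimum of all $K\ge0$ such that $\dS(W_G,W_{G'})\le K\dT(G,G')$ for all $G,G'\in\cN$.

\begin{thm}\label{thm-local}
For every Liouville domain and every $H\in\cH$,
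\[
\inf_{\cN}\Lip(\cN)=\kd(H),
\]
where $\cN$ ranges over the $C^1$-neighborhoods of $H$ in $\cH$. If $\cN\subset\cH$ is nonempty, $C^1$-open and invariant under multiplication by positive constants, then $\Lip(\cN)=\sup_{\cN}\kd$.
\end{thm}

Invariant measures entered Banach--Mazur geometry in \cite{ABE25}, where they give a necessary condition for the distance between two contact forms to be attained. Our lower bound uses filtered symplectic homology, following \cite{GU19,SZ21,Ush22}.

\begin{remark}
For $K>1$, the Hamiltonians constructed for Theorem \ref{thm-sharp} depend on time. We do not determine the corresponding supremum over autonomous Hamiltonians, nor the analogue of Theorem \ref{thm-local} for $\dBM$.
\end{remark}

\section{Background}

\subsection{Tubes and their Reeb dynamics}\label{ssec-tubes}

Let $X=\widehat W\times\bC$. Its Liouville field is $\widehat Y=Y+\rho\partial_\rho$, and we again write $\sL^s$ for the flow. Let $X^\circ$ be the complement of ${\rm Sk}(W)\times\{0\}$, where ${\rm Sk}(W)=\bigcap_{a>0}aW$. On $\partial W_H$ we have $\widehat Y(\rho-H)=\tau_H>0$. Thus each Liouville trajectory in $X^\circ$ crosses $\partial W_H$ exactly once, and $X$ is the completion of every tube.

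\begin{lemma}\label{lem-radial}
For $y\in\partial W_H$, define $f_s(y)$ by $\sL^{f_s(y)}(y)\in\partial W_{e^sH}$. Then $f$ is smooth in $(s,y)$, and $\partial_sf_s(y)$ is the value of $H/\tau_H$ at $\sL^{f_s(y)}(y)$.
\end{lemma}

\begin{proof}
The function $\rho-e^sH$ is smooth near its zero set, because $H$ is autonomous near $\partial W$. Its derivative along $\widehat Y$ on the zero set is $e^s\tau_H$. The implicit function theorem gives smoothness and the identity $e^s\tau_H\,\partial_sf_s=e^sH$.
\end{proof}

We recall the Reeb dynamics from \cite[\S2.2]{FZ26}. The surjection
\[
S^1\times W\to\partial W_H,\qquad(t,w)\mapsto\big(w,\sqrt{H(t,w)/\pi}\,e^{2\pi it}\big),
\]
is a diffeomorphism over $\Int W$. It takes each trajectory segment $\gamma$ of $\partial_t+X_H$ to a Reeb segment of duration $\int_\gamma\tau_H\,dt$.

We also use the standard Krylov--Bogolyubov argument. Suppose $H_i\to H$ in $C^1$, and let $\mu_i$ be either an invariant probability measure of $\partial_t+X_{H_i}$, or the uniform measure on a trajectory segment of this field whose length tends to infinity with $i$. Then every weak limit of the $\mu_i$ is invariant for $\partial_t+X_H$. In particular, $\kd$ is upper semicontinuous in the $C^1$ topology.

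\subsection{Moving the graph}

For a symplectic manifold $M$ without boundary and a positive function $G$ on $S^1\times M$, define $M_G\subset M\times\bC$ as in \eqref{eq-tube}. For an integer $k\ge1$, put $G^{(k)}(t,w)=kG(kt,w)$. The next lemma is a version of the homotopy invariance of tubes from \cite{ABE25} and \cite[\S2.1]{FZ26}. We need the explicit form of the isotopy.

\begin{lemma}\label{lem-move}
Let $G^0\in C^\infty(S^1\times M)$ and $F\in C_c^\infty(S^1\times M)$. For fixed $t$, let $\phi_t^s$ be the time-$s$ map of the autonomous Hamiltonian $F_t$. Define $G^s$ by
\[
G^s(t,\phi_t^s(w))=G^0(t,w)+\int_0^s(\partial_tF)(t,\phi_t^\sigma(w))\,d\sigma.
\]
Suppose $G^s>0$ for all $s\in[0,1]$. Then for each $k\ge1$ there is $\chi_0\in C_c^\infty((0,\infty),[0,1])$ such that the time-one map of the function $\chi_0(\rho)F(kt,w)$ on $M\times\bC$ carries $M_{(G^0)^{(k)}}$ onto $M_{(G^1)^{(k)}}$.
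\end{lemma}

\begin{proof}
Replacing $F$ by $F(kt,w)$ and $G^0$ by $(G^0)^{(k)}$ replaces $G^s$ by $(G^s)^{(k)}$. So we may take $k=1$. For the form $\omega_M+d\rho\wedge dt$, Hamilton's equations for $F$ are
\[
\dot w=X_{F_t},\qquad\dot t=0,\qquad\dot\rho=\partial_tF.
\]
This flow carries the graph $\{\rho=G^0\}$ to $\{\rho=G^s\}$. On $\supp F$, all the $G^s$ take values in one compact subinterval of $(0,\infty)$. Choose $\chi_0=1$ near that interval. Then the flow of $\chi_0F$ moves the graph in the same way and fixes $M\times\{0\}$. It therefore carries the region under the first graph onto the region under the last.
\end{proof}

\subsection{An upper bound for the Gromov width}

Write $e(A)$ for the displacement energy of a compact set $A$. A Liouville domain $V$ has an action selector $\sigma$, defined on Hamiltonians supported in $\Int V$ \cite{FS07}. We use the following properties for autonomous Hamiltonians; see \cite[\S1.1, \S1.2 and Proposition 2.1]{FGS05}.
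\begin{itemize}
\item If $F\le F'$, then $\sigma(F)\le\sigma(F')$.
\item If $\{F,F'\}=0$, then $\sigma(F+F')\le\sigma(F)+\sigma(F')$.
\item $\sigma(F)$ is at most the displacement energy of $\supp F$ in $\Int V$.
\item $\sigma(F)=\max F$ if $F$ is Hofer--Zehnder admissible. A symplectic ball of capacity $a$ supports such functions with maximum arbitrarily close to $a$.
\end{itemize}
The use of commuting functions with displaceable supports in the next proof comes from Entov--Polterovich \cite{EP06}.

\begin{lemma}\label{lem-width}
Let $\delta>0$, and let $b\ge0$ be a smooth compactly supported function on $\widehat W$. Then
\[
\wG(\widehat W_{\delta+b})\le\delta+e(\supp b).
\]
\end{lemma}

\begin{proof}
Let $F$ be an admissible function supported in an open symplectic ball in $\widehat W_{\delta+b}$. Its support is covered by $\{\rho<\delta\}$ and $\{b>0\}$. Choose nonnegative compactly supported functions $g_1(\rho)$, $g_2(\rho)$ and $\chi(w)$ as follows: $g_1$ is positive exactly for $\rho<\delta$; $g_2$ is positive on $\supp F$; and $\chi=1$ near $\supp b$ and near the projection of $\supp F$ to $\widehat W$.

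The functions $F_1=\Lambda\chi g_1$ and $F_2=\Lambda bg_2$ Poisson commute, and $F\le F_1+F_2$ for large $\Lambda$. Displacing in one factor and cutting off in the other gives $e(\supp F_1)\le\delta$ and $e(\supp F_2)\le e(\supp b)$. Given $\varepsilon>0$, the selector of a sufficiently large Liouville domain in $X$ therefore satisfies
\[
\max F=\sigma(F)\le\sigma(F_1)+\sigma(F_2)\le\delta+e(\supp b)+\varepsilon.\qedhere
\]
\end{proof}

\subsection{Filtered symplectic homology}

The spectrum of a Liouville domain $V$ is the set of periods of its closed Reeb orbits, iterates included. It is closed and nowhere dense. For $L>0$ outside the spectrum, let $\SH^L(V)$ be the ungraded Floer homology over $\bZ/2$ of a Hamiltonian of slope $L$, using all free homotopy classes. It is finite-dimensional, and there are continuation maps $\SH^L(V)\to\SH^{L'}(V)$ for $L\le L'$. We use three standard facts, in which all levels lie outside the relevant spectra.
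\begin{itemize}
\item[(S1)] If no period lies in $[L,L']$, the continuation map is an isomorphism.
\item[(S2)] If exactly one closed Reeb orbit has period in $[L,L']$, and it is simple and nondegenerate, then the continuation map is not an isomorphism. Indeed, its cone has the homology of a circle \cite{CFHW96}.
\item[(S3)] If $\dS(V,V')<\ln C$ and $L\le L'$, then $\SH^{L/C}(V)\to\SH^{CL'}(V)$ factors through $\SH^L(V')\to\SH^{L'}(V')$.
\end{itemize}
For (S3), the hypothesis gives a Liouville embedded copy of $V'$ lying strictly between $\frac1CV$ and $CV$. One then applies the transfer maps, which are functorial and commute with continuation, and the rescaling isomorphism $\SH^L(aV)\cong\SH^{L/a}(V)$; see \cite{Vit99,Gut17,SZ21}.

\begin{lemma}\label{lem-window}
Let $A>0$ and $\Lambda>1$. For $i=0,1$, suppose that $V_i$ has exactly one closed Reeb orbit with period in $[A\Lambda^{-3},A\Lambda^3]$. Suppose that this orbit is simple and nondegenerate, with period $A_i\in(A/\Lambda,A\Lambda)$. Then
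\[
\dS(V_0,V_1)\ge\min\{\ln\Lambda,\,|\ln(A_1/A_0)|\}.
\]
\end{lemma}

\begin{proof}
Suppose not. We may assume $A_0<A_1$ and $\dS(V_0,V_1)<\ln C$, where $1<C<\min\{\Lambda,A_1/A_0\}$. Put $L_\pm=A\Lambda^{\pm2}$. By (S1) and (S3) with $L=L'=L_\pm$, the dimension $m_\pm$ of $\SH^{L_\pm}(V_i)$ does not depend on $i$. Let $r_i$ be the rank of $\SH^{L_-}(V_i)\to\SH^{L_+}(V_i)$.

Apply (S3) to $(V,V')=(V_0,V_1)$, with $L\in(CA_0,A_1)$ and $L'=L_+$. Together with (S1), this gives $m_+\le r_1$. Apply it to $(V_1,V_0)$, with $L=L_-$ and $L'\in(A_0,A_1/C)$. This gives $m_-\le r_0$. Hence
\[
m_-\le r_0\le m_+\le r_1\le m_-.
\]
So both continuation maps are isomorphisms, contradicting (S2).
\end{proof}

\section{Proof of Theorem \ref{thm-stab}}

\begin{proof}[Proof of part (i)]
By symmetry it suffices to obtain the constant $\kappa(H)$. Suppose $e^{-d}H\le G\circ\varphi\le e^dH$ with $\varphi$ strict. The map $\varphi\times{\rm id}$ is a strict isomorphism from $W_{G\circ\varphi}$ to $W_G$, so we may assume $\varphi={\rm id}$. Lemma \ref{lem-radial} gives $|f_s|\le\kappa(H)|s|$. With $C=e^{\kappa(H)d}$, it follows that
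\[
\tfrac1CW_H\subset W_{e^{-d}H}\subset W_G\subset W_{e^dH}\subset CW_H.
\]
The inclusions $\frac1CW_H\subset W_G$ and $\frac1CW_G\subset W_H$ then satisfy the conditions defining $\dS$.
\end{proof}

For part (ii), we average the Liouville form along characteristics. This is the mechanism behind the Sullivan--McDuff criterion for contact type \cite{Sul76,McD87}. Here it is applied to a whole family of hypersurfaces at once.

\begin{prop}\label{prop-average}
Let $H\in\cH$, $d>0$ and $K>\sup_{|s|\le d}\kd(e^sH)$. There is a compactly supported Hamiltonian diffeomorphism $\Phi$ of $X$ such that
\[
\Phi(e^{-Kd}W_H)\subset W_{e^{-d}H},\qquad W_{e^dH}\subset\Phi(e^{Kd}W_H).
\]
\end{prop}

\begin{proof}
Choose $\varepsilon>0$ with $\kd(e^sH)\le K-2\varepsilon$ for $|s|\le d$. The hypersurfaces $\partial W_{e^sH}$ all contain $\partial W\times\{0\}$, so we first separate them. Put $V_s=e^{\varepsilon s}W_{e^sH}$. By Lemma \ref{lem-radial}, $s\mapsto\varepsilon s+f_s(y)$ is a diffeomorphism of $\bR$ for each $y$. Hence there is a smooth proper function $u\colon X^\circ\to\bR$ with $u^{-1}(s)=\partial V_s$, and
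\[
\widehat Yu=(\varepsilon+H/\tau_H)^{-1}>0.
\]
The right side is evaluated at the corresponding point of $\partial W_{e^sH}$.

\smallskip
\emph{Step 1: averaging.} The field $X_u$ spans the characteristics of $\partial V_s$, and $\hat\lambda(X_u)=-\widehat Yu$. By \S\ref{ssec-tubes}, a trajectory segment of $X_u$ in $\partial V_s$ corresponds, after reversal, to a segment $\gamma$ of $\partial_t+X_{e^sH}$. Its time parameter $\sigma$ satisfies
\[
(\widehat Yu)\,|d\sigma|=e^{(1+\varepsilon)s}\tau_H\,dt,\qquad
|d\sigma|=e^{(1+\varepsilon)s}(\varepsilon\tau_H+H)\,dt.
\]
The mean of $\widehat Yu$ along the segment is therefore
\[
\Big(\varepsilon+\frac{\int_\gamma H\,dt}{\int_\gamma\tau_H\,dt}\Big)^{-1}.
\]
For large $T$, this mean is at least $1/K$ on every segment of duration $T$ in $\{|u|\le d\}$. Otherwise, longer and longer segments would produce an invariant measure showing that $\kd(e^sH)\ge K-\varepsilon$ for some $|s|\le d$. Fix such a $T$.

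Choose $g\in C_c^\infty(\bR)$ with $g(s)=s$ near $[-d,d]$. Let $\psi^\sigma$ be the Hamiltonian flow of $g\circ u$. Then
\[
\frac1T\int_0^T(\psi^\sigma)^*\hat\lambda\,d\sigma=\hat\lambda+dF
\]
for some $F\in C_c^\infty(X^\circ)$. For $\nu\in[0,1]$, put $\lambda_\nu=\hat\lambda+\nu\,dF$, and let $Y_\nu$ be its Liouville field. Since $\psi^\sigma$ preserves $u$,
\[
Y_1u=\frac1T\int_0^T(\widehat Yu)\circ\psi^\sigma\,d\sigma.
\]
Thus $Y_\nu u>0$ on $X^\circ$ for all $\nu$, and $Y_1u\ge1/K$ on $\{|u|\le d\}$. The flow $\sL_1^s$ of $Y_1$ therefore satisfies
\begin{equation}\label{eq-newflow}
\sL_1^{-Kd}(W_H)\subset V_{-d}\subset W_{e^{-d}H},\qquad
W_{e^dH}\subset V_d\subset\sL_1^{Kd}(W_H).
\end{equation}

\smallskip
\emph{Step 2: conjugating the two Liouville flows.} The field $Y_\nu$ equals $\widehat Y$ outside a compact subset of $X^\circ$, and $Y_\nu u>0$. So each of its trajectories in $X^\circ$ crosses $\partial W_H$ exactly once. Let $B_\nu\colon X^\circ\to\bR$ be the solution of
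\[
Y_\nu B_\nu-B_\nu=F,\qquad B_\nu|_{\partial W_H}=0.
\]
Outside a fixed compact set we have $\widehat YB_\nu=B_\nu$, so there $X_{B_\nu}$ is invariant under translation in $X^\circ\cong\bR\times\partial W_H$. Hence $X_{B_\nu}$ generates an isotopy $\Phi_\nu$ of $X^\circ$, which preserves $\partial W_H$. By Cartan's formula,
\[
\frac d{d\nu}\Phi_\nu^*\lambda_\nu=\Phi_\nu^*\,d(F+B_\nu-Y_\nu B_\nu)=0.
\]
Therefore $\Phi_1\circ\sL^s=\sL_1^s\circ\Phi_1$.

Cut off $B_\nu$ outside a neighborhood of the compact set swept out by the two hypersurfaces $\sL^{\pm Kd}(\partial W_H)$ under $\Phi_\nu$. This gives a compactly supported Hamiltonian diffeomorphism $\Phi$ of $X$ that carries them to $\sL_1^{\pm Kd}(\partial W_H)$. Thus $\Phi(e^{\pm Kd}W_H)=\sL_1^{\pm Kd}(W_H)$, and \eqref{eq-newflow} completes the proof.
\end{proof}

\begin{cor}\label{cor-average}
Let $H,G\in\cH$, $d>\dE(H,G)$ and $K>\sup_{|s|\le d}\kd(e^sH)$. Then $\dBM(W_H,W_G)\le Kd$. If also $K>\sup_{|s|\le d}\kd(e^sG)$, then $\dS(W_H,W_G)\le Kd$.
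\end{cor}

\begin{proof}
Choose a Liouville diffeomorphism $\varphi$ with $e^{-d}H\le G\circ\varphi\le e^dH$, and put $C=e^{Kd}$. The Liouville embedding $\iota=\Phi^{-1}\circ(\varphi^{-1}\times{\rm id})\colon W_G\to X$ satisfies
\[
\tfrac1CW_H\subset\iota(W_G)\subset CW_H.
\]
So $\iota^{-1}$ embeds $\frac1CW_H$ in $W_G$. Also, $\sL^{-Kd}\circ\iota\circ\sL^{Kd}$ embeds $\frac1CW_G$ in $W_H$, with image containing $C^{-2}W_H$. This proves the first claim, and supplies one of the two embeddings needed for the second. Exchanging $H$ and $G$ supplies the other.
\end{proof}

Part (ii) of Theorem \ref{thm-stab} follows by taking the infimum over $d$ and $K$.

\section{Proof of Theorem \ref{thm-sharp}}

It is enough to find the correct exponent for large multiples of $H$.

\begin{prop}\label{prop-main}
For every $K\ge1$ there is $C_K\ge1$ with the following property. For every Liouville domain $(W,\lambda)$ and every $S\ge7$, some $H\in\cH_K$ satisfies
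\[
\wG(W_{SH})\ge C_K^{-1}S^K\,\wG(W_H).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-sharp}, assuming Proposition \ref{prop-main}]
Choose an integer $\ell$ with $e^{\ell d}\ge7$ and $\ell\varepsilon\ge\ln C_K$. Apply the proposition with $S=e^{\ell d}$. The product of the $\ell$ ratios
\[
\wG(W_{e^{(i+1)d}H})\big/\wG(W_{e^{id}H}),\qquad0\le i<\ell,
\]
is at least $e^{\ell(Kd-\varepsilon)}$. One of them is therefore at least $e^{Kd-\varepsilon}$, and the corresponding $e^{id}H\in\cH_K$ is the required Hamiltonian. The formula for the supremum follows from \eqref{eq-chain} and Theorem \ref{thm-stab}(i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-main}]
Write $D(a)=\{\rho\le a\}\subset\bC$. Fix an autonomous $h\in\cH^+$ with $h\le1$ everywhere and $h=1$ on $\frac12W$; a suitable nonincreasing function of the collar coordinate will do.

If $K=1$, take $H=\delta h$. Lemma \ref{lem-width} with $b=0$ gives $\wG(W_H)\le\delta$. The tube $W_{SH}$ contains $\frac12W\times D(S\delta)$, which contains a ball of capacity $S\delta$ when $\delta$ is small.

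From now on let $K>1$, and put
\[
\beta=1-\frac1K,\qquad c=\Big(\frac S7\Big)^K\ge1,\qquad\eta=\frac1{4c}.
\]
Then $7c=Sc^\beta$, and the condition $\kappa(H)\le K$ reads $YH\le\beta H$. Since $2\eta c<1$, we can choose a smooth $1$-periodic function $v\ge0$ with
\[
v\ge c\ \text{ on }[-\eta,\eta],\qquad\int_0^1v=1.
\]
This is the profile of the ridges.

\smallskip
\emph{Step 1: one passage.} Choose a smooth $1$-periodic function $a$ with $a(0)=0$ and $a'\le1-\eta$, such that $a'=1-\eta$ on $[\eta,1-\eta]$. Then $|a|\le1$. Choose a smooth $\chi\colon\bR\to[0,1]$ supported in $[-3,3]$, with $\chi=1$ on $[-2,2]$ and $|\chi'|\le2$. On the cylinder $(\bR/\bZ\times\bR,\,dq\wedge dp)$, consider the data
\[
G^0\equiv c,\qquad F(t,q,p)=c\,a(q-t)\,\chi(p/c)
\]
in Lemma \ref{lem-move}. The equations of motion are
\[
\dot q=a(q-t)\chi'(p/c),\qquad\dot p=\dot\rho=-c\,a'(q-t)\chi(p/c).
\]
Since $\dot\rho\ge-(1-\eta)c$, we have $G^s\ge\eta c>0$ for $s\in[0,1]$. Since $\rho-p$ is conserved and all motion takes place in $\{|p|\le3c\}$, we have $G^1\le7c$. If $|p|\le c$ and $q-t\in[\eta,1-\eta]+\bZ$, then the backward trajectory stays in $\{|p|<2c\}$ for unit time, with $q$ constant. At such points $G^1=\eta c=\frac14$.

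It follows that everywhere
\begin{equation}\label{eq-gate}
G^1(t,q,p)\le S\big(1+|p|^\beta+v(q-t)\big).
\end{equation}
Indeed, if $|p|\ge c$, then $7c\le S|p|^\beta$. If $q-t$ is within $\eta$ of an integer, then $7c\le Sv(q-t)$. In the remaining case $G^1=\frac14$.

Apply Lemma \ref{lem-move} and lift the isotopy from the cylinder to the plane. For every $k\ge1$ we get a symplectomorphism $\Psi$ of $\bR^2\times\bC$ with the following properties:
\begin{itemize}
\item[(a)] it maps $\bR^2\times D(kc)$ onto $\{\rho\le kG^1(kt,q,p)\}$;
\item[(b)] it is the identity where $|p|\ge3c$;
\item[(c)] it changes $q$ by at most $2$.
\end{itemize}
Property (c) holds because $|\dot q|=|\chi_0\,a\,\chi'|\le2$ along the isotopy. This bound does not depend on $k$.

\smallskip
\emph{Step 2: a Hamiltonian on a model.} Let
\[
M=(0,\infty)_r\times\bR_\theta\times\bC^{n-1}_x,\qquad
\lambda_M=r\,d\theta+\lambda_{\rm std},\qquad Y=r\partial_r+\tfrac12x\partial_x.
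\]
Choose a smooth $\zeta\colon\bR\to[0,1]$ supported in $[-1,6]$, with $\zeta=1$ on $[0,5]$. Choose $T>6c$ so large that
\[
\big|\partial_q\big(\zeta(q)v(q-t)\big)\big|\le\beta T\quad\text{for all }q,t.
\]
Then put $R=2e^{6T}$, and choose integers $k\ge R$ and $N\ge kc$. On $M$, define
\[
q=T^{-1}\ln r,\qquad P=Tr\sin\pi\theta,
\]
so that $Yq=1/T$ and $YP=P$.

Let $\xi\colon M\to[0,1]$ be a product of three cutoff functions:
\begin{itemize}
\item a nonincreasing function of $q$, equal to $1$ for $q\le5$ and to $0$ for $q\ge6$;
\item a compactly supported function of $\theta$, equal to $1$ for $|\theta|\le N+\frac12$;
\item a compactly supported nonincreasing function of $|x|^2$, equal to $1$ for $\pi|x|^2\le kc$.
\end{itemize}
Thus $Y\xi\le0$. Finally, put $m(P)=\int_0^{|P|}\beta y^{\beta-1}\zeta_0(y)\,dy$, where $\zeta_0$ is smooth with values in $[0,1]$, vanishes on $[0,1]$, and equals $1$ on $[2,\infty)$. Then $m\ge0$ is smooth, and
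\[
|P|^\beta-2\le m(P)\le|P|^\beta,\qquad Pm'(P)\le\beta|P|^\beta\le\beta(m(P)+2).
\]

Define $E\colon S^1\times M\to[3,\infty)$ by
\[
E=3+\xi\cdot\big(m(P)+\zeta(q)v(q-t)\big).
\]
Both terms in the bracket vanish for small $r$. So $E-3$ is supported in $S^1\times Q$, for some compact set $Q\subset M\cap\{r<R\}$. Moreover,
\begin{equation}\label{eq-growth}
YE\le\xi\cdot\big(\beta(m(P)+2)+\beta\big)\le\beta E.
\end{equation}

\smallskip
\emph{Step 3: a ball of capacity $kc$ in $M_{SE^{(k)}}$.} Consider the rectangle
\[
Z=\{(r,\theta)\mid2<q<3,\ |\theta|<N+\tfrac12\}.
\]
Its area exceeds $kc$. For each integer $j$ with $|j|\le N$, put $p_j=Tr(\theta-j)$. Then $dq\wedge dp_j=dr\wedge d\theta$. On the part of $Z\times D(kc)$ where $|\theta-j|\le\frac12$, apply $\Psi$ in the coordinates $(q,p_j)$.

By (b) and (c), every point that is moved starts and ends over
\[
\{0\le q\le5,\ |p_j|\le3c\}\subset\{|\theta-j|\le3c/T\},
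\]
and $3c/T<\frac12$. So each of these maps is the identity near the edges of its strip, and has its image over the same strip. They therefore fit together into a symplectic embedding of $Z\times D(kc)$. Take the product with the inclusion of $\{\pi|x|^2<kc\}$ in $\bC^{n-1}$.

On the image we have $\xi=\zeta=1$. Over the $j$-th strip we have $|p_j|\le|P|$. Hence (a) and \eqref{eq-gate} show that the image satisfies
\[
\rho\le kS\big(1+|P|^\beta+v(q-kt)\big)\le SE^{(k)}.
\]
The rectangle $Z$ is symplectomorphic to an open disk of the same area. So the source of the embedding contains a ball of capacity $kc$, and thus so does $M_{SE^{(k)}}$. This ball lies over a compact subset of $M$.

\smallskip
\emph{Step 4: removing the ridges of $E$ from the walls $\{\theta\in\bZ\}$.} Since $\int_0^1v=1$, there is a $1$-periodic function $f$ with $f'=2v-2$. For fixed $t$, the flow of $-f(q-t)$ on $M$ is the shear
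\[
(r,\theta,x)\mapsto\Big(r,\ \theta+s\,\frac{f'(q-t)}{Tr},\ x\Big).
\]
Choose $\xi_1\in C_c^\infty(M,[0,1])$ equal to $1$ near the compact set swept out by $Q$ under these shears, for $s\in[-1,0]$ and $t\in S^1$. Put $F_1=-\xi_1f(q-t)$. Let $\phi_t^s$ be its flow for fixed $t$, and define
\[
\Delta(t,w)=\int_0^1(\partial_tF_1)(t,\phi_t^s(w))\,ds,\qquad
\widetilde E(t,w)=E(t,\phi_t^1(w))-\Delta(t,w).
\]
Everywhere we have $\partial_tF_1=\xi_1f'(q-t)\ge-2$.

If $\phi_t^1(w)\notin Q$, then $\widetilde E(t,w)\le5$. If $\phi_t^1(w)\in Q$, then the trajectory of $w$ is given by the shear. In that case $w\in\supp\xi_1$, $r(w)<R$, and $\Delta=2v-2$, where $v$ stands for $v(q-t)$. If in addition $\theta(w)\in\bZ$, then
\[
|P(\phi_t^1(w))|\le\pi|f'(q-t)|\le2\pi(v+1),
\]
and therefore
\[
\widetilde E(t,w)\le5+\big(2\pi(v+1)\big)^\beta-v\le C_0:=5+\sup_{y\ge0}\Big(\big(2\pi(y+1)\big)^\beta-y\Big).
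\]
Since $\beta<1$, the constant $C_0>5$ is finite. It depends only on $K$.

It follows that $\{w\mid\max_t\widetilde E(t,w)\ge C_0+1\}$ is a compact subset of the union of cells
\[
O=\{r<R,\ \theta\notin\bZ\}.
\]
Choose $b\in C_c^\infty(O)$ with $b\ge0$ and $\widetilde E\le C_0+1+b$. Apply Lemma \ref{lem-move} to $F_1$, with initial function $C_0+1+b$. The positivity hypothesis holds because $\partial_tF_1\ge-2$, and the final function is at least $E$ by the definition of $\widetilde E$. Taking the inverse, we obtain a compactly supported Hamiltonian diffeomorphism $\Theta$ of $M\times\bC$ with
\begin{equation}\label{eq-walls}
\Theta(M_{E^{(k)}})\subset M_{k(C_0+1+b)}.
\end{equation}

On $\{\theta\notin\bZ\}$, the function $R(\theta-\lfloor\theta\rfloor)$ takes values in $[0,R]$. Its time-one map is $r\mapsto r+R$, which displaces $O$. Cutting it off outside a neighborhood of the trace of $\supp b$ gives a compactly supported Hamiltonian of oscillation at most $R\le k$ that displaces $\supp b$.

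\smallskip
\emph{Step 5: passing to $W$.} With $x=\sqrt r\,x'$, we have $\lambda_M=r(d\theta+\lambda_{\rm std}(x'))$. So $M$ is the symplectization of the standard contact $\bR^{2n-1}$. By Darboux's theorem and the dilations $(\theta,x')\mapsto(\epsilon^2\theta,\epsilon x')$, every bounded open subset of $\bR^{2n-1}$ has a contact embedding in $\partial W$. Hence every compact subset of $M$ has a neighborhood with a strict embedding in $\widehat W$.

Apply this to a compact set that contains $Q$, the supports of $b$ and of its displacing Hamiltonian, and the projections of $\supp\Theta$ and of the ball from Step 3. Transport all these objects to $\widehat W$, extending $E$ by $3$, $b$ by $0$, and $\Theta$ by the identity. Then \eqref{eq-growth} and \eqref{eq-walls} hold on $\widehat W$. Lemma \ref{lem-width} gives
\[
\wG(\widehat W_{E^{(k)}})\le k(C_0+2),
\]
while $\widehat W_{SE^{(k)}}$ contains a ball of capacity $kc$.

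Choose $\Lambda$ so large that $Q$ and the projection of this ball lie in $\frac\Lambda2W$. Define
\[
H(t,w)=\Lambda^{-1}h(w)\,E^{(k)}\big(t,\sL^{\ln\Lambda}(w)\big),\qquad w\in W.
\]
Near $\partial W$, this is a positive constant multiple of $h$. By \eqref{eq-growth} and $Yh\le0$, we have $YH\le\beta H$, that is, $\tau_H\ge H/K$. Hence $H\in\cH_K$.

Since $h\le1$, the tube $W_H$ lies in $\Lambda^{-1}\widehat W_{E^{(k)}}$. Since $h=1$ on $\frac12W$, the tube $W_{SH}$ contains the rescaled ball. Therefore
\[
\frac{\wG(W_{SH})}{\wG(W_H)}\ge\frac{kc}{k(C_0+2)}=\frac{S^K}{7^K(C_0+2)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm-local}}

We first replace an extremal invariant measure by a closed orbit. This is an elementary relative of Ma\~n\'e's ergodic closing lemma \cite{Man82}. It is much easier because the vector field need only be perturbed in the $C^0$ topology.

\begin{lemma}\label{lem-closing}
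Let $H\in\cH$ and $\varepsilon>0$. Every $C^1$-neighborhood of $H$ contains some $G\in\cH$ for which $\partial_t+X_G$ has a simple closed trajectory $\gamma\subset S^1\times\Int W$ with the following properties.
\begin{itemize}
\item[(a)] $\int_\gamma G\,dt\big/\int_\gamma\tau_G\,dt>\kd(H)-\varepsilon$.
\item[(b)] The corresponding Reeb orbit is nondegenerate.
\item[(c)] Some neighborhood of its period contains the period of no other closed Reeb orbit on $\partial W_G$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Property} (a). The linear functional $\mu\mapsto\int(H-\kd(H)\tau_H)\,d\mu$ attains its maximum $0$ at an ergodic measure $\mu$. The volume form $dt\wedge(d\lambda)^n$ is invariant, so $\kd(H)>0$. Thus $\int H\,d\mu>0$, and ergodicity shows that $S^1\times\Int W$ has full measure.

By the theorems of Birkhoff and Poincar\'e, there is $w_0\in\Int W$ which is recurrent for the time-one map $\varphi_H^1$, and along whose trajectory the averages of $H$ and $\tau_H$ converge to their $\mu$-integrals. If $w_0$ is periodic, take $G=H$. Otherwise put $w_j=(\varphi_H^1)^j(w_0)$, and choose a large $k$ for which $\ell=|w_k-w_0|$ is small in a fixed Darboux chart around $w_0$.

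Choose a smooth path $y\colon[0,1]\to\Int W$ from $w_k$ to $w_0$, constant near its ends, which avoids $w_1,\dots,w_{k-1}$ and satisfies $|\dot y|\le3\ell$. This is possible since $\dim W\ge2$. With a cutoff function $\chi$ equal to $1$ near $0$, put
\[
F_t(w)=\omega_{\rm std}\big(\dot y(t),\,w-y(t)\big)\,\chi\big(|w-y(t)|/\delta\big).
\]
The path $y$ is a trajectory of $F$. For small $\delta$, the function $F$ vanishes near $w_1,\dots,w_{k-1}$, and $\|F\|_{C^1}=O(\ell+\delta\|\ddot y\|_{C^0})=O(\ell)$.

For $t\in[0,1]$, set $G_t=H_t+F_t\circ(\varphi_H^t)^{-1}$. This defines a Hamiltonian on $S^1\times W$ which equals $H$ near $\partial W$ and is $O(\ell)$-close to $H$ in $C^1$. So $G\in\cH$. Its time-one map $\varphi_H^1\circ\varphi_F^1$ has the periodic orbit
\[
w_k\mapsto w_1\mapsto\dots\mapsto w_k.
\]
For $t\in[1,k]$, this trajectory coincides with the $H$-trajectory of $w_0$, and $G=H$ near it. The interval $[0,1]$ contributes a bounded amount to both integrals. Hence (a) holds when $k$ is large.

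\smallskip
\emph{Property} (b). Let $k$ be the number of times $\gamma$ winds around $S^1$. Add to $G$ a $C^\infty$-small function supported near $\gamma$ that vanishes along $\gamma$ together with its first derivatives. Its Hessian can be chosen to produce any sufficiently small symplectic perturbation of the linearized return map. We can thus remove the eigenvalue $1$ without affecting (a).

\smallskip
\emph{Property} (c). Let $A$ be the Reeb period of $\gamma$. By nondegeneracy, $\gamma$ has a compact neighborhood $U\subset S^1\times\Int W$ that meets no other closed orbit of Reeb period at most $\frac32A$. Let $b$ be a smooth function supported in $U$, equal to $1$ near $\gamma$. For $G+\delta b$, the curve $\gamma$ is still a nondegenerate orbit, now with Reeb period $A+k\delta$.

For small $\delta$, it is still the only orbit of period at most $\frac32A$ that meets $U$. Indeed, other such orbits would subconverge to $\gamma$ as $\delta\to0$, contradicting the uniqueness in the implicit function theorem. The orbits that miss $U$ have their periods in the spectrum of $W_G$, which is closed and nowhere dense. Choose a small $\delta$ with $A+k\delta$ outside that spectrum. Then $G+\delta b$ has all three properties.
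\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-local}]
\emph{Lower bound.} Let $\cN$ be an open $C^1$-neighborhood of $H$, and take $G\in\cN$ and $\gamma$ from Lemma \ref{lem-closing}. For small $s$, the orbit $\gamma$ continues to a simple nondegenerate orbit $\gamma_s$ of $e^sG$, with Reeb period
\[
A(s)=\int_{\gamma_s}(\lambda+e^sG\,dt).
\]
Since $\gamma$ is a critical point of this action functional at $s=0$, we have $A'(0)=\int_\gamma G\,dt$.

By (c) and compactness, there is $\Lambda>1$ such that, for all small $s$, the orbit $\gamma_s$ is the only closed Reeb orbit on $\partial W_{e^sG}$ with period in $[A(0)\Lambda^{-3},A(0)\Lambda^3]$. Lemma \ref{lem-window} then gives $\dS(W_G,W_{e^sG})\ge|\ln(A(s)/A(0))|$ for small $s$. Since $e^sG\in\cN$ and $\dT(G,e^sG)=|s|$, we obtain
\[
\Lip(\cN)\ge\frac{A'(0)}{A(0)}=\frac{\int_\gamma G\,dt}{\int_\gamma\tau_G\,dt}>\kd(H)-\varepsilon.
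\]
Hence $\Lip(\cN)\ge\kd(H)$.

\smallskip
\emph{Upper bound.} Let $K>K'>\kd(H)$. By upper semicontinuity, there are $d_0>0$ and a $C^1$-neighborhood $\cN$ of $H$ such that $\kd(e^sG)\le K'$ for all $G\in\cN$ and $|s|\le d_0$. All elements of $\cH$ vanish on $\partial W$, and $YH<0$ there. So $G/H\to1$ uniformly as $G\to H$ in $C^1$. After shrinking $\cN$, we therefore have $\dT(G,G')<d_0$ for all $G,G'\in\cN$. Corollary \ref{cor-average}, with $d$ decreasing to $\dT(G,G')$, gives $\Lip(\cN)\le K$.

\smallskip
Finally, let $\cN$ be open and invariant under positive constants. The lower bound gives $\Lip(\cN)\ge\sup_{\cN}\kd$. Since $\sup_{\cN}\bar\kappa=\sup_{\cN}\kd$, Theorem \ref{thm-stab}(ii) gives the reverse inequality.
\end{proof}

\end{document}
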